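\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large \bf Resolution into peakons\\[1mm] for two-way Camassa-Holm systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm
\noindent {\bf Abstract.} We associate with each symmetric system of
conservation laws a Hamiltonian system of Camassa-Holm type that has peakons.
For the simplest example with waves in both directions, we prove that every
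admissible solution of finite energy, whatever its size, decomposes outside the
sound cone into two ordered trains of peakons. At small energy we obtain the
corresponding result for an open class of systems with any number of
components. The proof does not use integrability.

\section{Introduction}
The Camassa-Holm equation
\begin{equation}\label{CH}
u_t+\partial_x\Bigl(\frac{u^2}2+p\Bigr)=0,\qquad
p=(1-\partial_x^2)^{-1}\Bigl(u^2+\frac{u_x^2}2\Bigr),
\end{equation}
describes shallow water waves that travel in one direction \cite{CH}. Its
peakons $ce^{-|x-ct|}$ are orbitally stable by a theorem of Constantin and
Strauss \cite{CS}. El Dika and Molinet \cite{EM} extended this to ordered trains
of peakons, using the monotonicity method of \cite{MMT}, and then to trains of
antipeakons and peakons \cite{EM2}. Molinet \cite{M1,M2} later proved
asymptotic stability under sign conditions on the momentum $u-u_{xx}$. For smooth
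solitary waves see \cite{CLLW}.

These results start near a train. One expects much more, namely that trains
emerge from arbitrary data. For \eqref{CH} this was shown by inverse spectral
theory, first for multipeakons \cite{BSS} and then for decaying data
\cite{ET,E}. It is through \cite{BSS} that the strong interactions are crossed
in \cite{EM}. Such tools are not available in the two-way setting from which
\eqref{CH} is derived. For instance, the Green-Naghdi equations with critical
surface tension have peakons, but their collisions are numerically inelastic
\cite{MDAZ}. A second family of characteristics brings head-on collisions and
radiation, and there is in general no transported momentum whose sign could be
prescribed.

In this paper we prove resolution into peakons for systems having several
families of characteristics. Our main example is
\begin{equation}\label{model}
u_t+v_x+\partial_x\Bigl(\frac{u^2}2+p\Bigr)=0,\qquad v_t+u_x=0,
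\end{equation}
with $p$ as in \eqref{CH}. Eliminating $v$ gives
$u_{tt}-u_{xx}+(u^2/2+p)_{xt}=0$. This equation is to \eqref{CH} what the
symmetric regularized long wave equation \cite{SF} is to the
Benjamin-Bona-Mahony equation. For small waves going in one direction it reduces
formally to \eqref{CH} in a moving frame.

More generally, let $h\in C^\infty(\R^d)$ with $\nabla h(0)=0$. Set
$A=D^2h$ and $T=D^3h$, so that $T(U)[\xi,\zeta]\in\R^d$. We consider
\begin{equation}\label{sys}
\begin{gathered}
U_t+\partial_x\bigl(\nabla h(U)+P\bigr)=0,\\
(1-\partial_x^2)P=A(U)U-\nabla h(U)+\tfrac12T(U)[U,U]+\tfrac12T(U)[U_x,U_x].
\end{gathered}
\end{equation}
The choice $h=u^3/6$ gives \eqref{CH}, and $U=(u,v)$, $h=uv+u^3/6$ gives
\eqref{model}. The system has the invariants
\begin{equation}\label{EF}
E(U)=\int_\R|U|^2+|U_x|^2,\qquad
F(U)=\int_\R U\cdot A(U)U+U_x\cdot A(U)U_x ,
\end{equation}
and the same Hamiltonian form $\partial_tE'(U)=-\partial_xF'(U)$ as \eqref{CH}.
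Whenever $A(\Gamma)\Gamma=c\Gamma$, it has the peakon $\Gamma e^{-|x-ct|}$.
Scalar equations of this kind appear in \cite{RA}. We are concerned with
$d\ge2$, where we have not found \eqref{sys} in the literature (see \cite{HNS}
for integrable vector peakon equations).

The linear waves of \eqref{model} have velocities $\pm1$. Its peakons are
$\Phi_c(x-ct)$, where
$$
\Phi_c(x)=\Bigl(c-\frac1c\Bigr)\Bigl(1,\frac1c\Bigr)e^{-|x|},\qquad c\ne0 .
$$
To allow for wave breaking we work with {\it admissible} solutions
(Definition~\ref{adm}). They satisfy the local conservation laws for $E$ and $F$
up to finite measures, they may dissipate energy, and they may carry a defect
measure $D(t)$ added to $U_x\otimes U_x$. Global smooth solutions and vanishing
viscosity limits are admissible. Here is our main result.

\begin{theorem}\label{main}
For every $U_0\in H^1(\R;\R^2)$, \eqref{model} has a global admissible solution
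with initial data $U_0$. Let $U$ be any such solution. Then there are two
sequences of velocities, each of which may be empty, finite or infinite,
$$
c_1\ge c_2\ge\dots>1,\qquad c_{-1}\le c_{-2}\le\dots<-1,\qquad
\sum_jE(\Phi_{c_j})\le E(U_0),
$$
and Lipschitz functions $x_j$, with the following properties as $t\to+\infty$.
First, $\dot x_j\to c_j$, and for $j\ge1$
$$
x_j-x_{j+1}\to+\infty,\qquad x_{-j-1}-x_{-j}\to+\infty .
$$
Second, for every $\sigma>1$,
\begin{equation}\label{res}
\Bigl\|U(t)-\sum_{|c_j|\ge\sigma}\Phi_{c_j}(\cdot-x_j(t))\Bigr\|^2_{H^1(|x|>\sigma t)}
+\int_{|x|>\sigma t}\tr D(t)\longrightarrow0 .
\end{equation}
\end{theorem}

The sum in \eqref{res} is finite by the energy bound. No smallness, sign or
decay condition is imposed on $U_0$.

For the general system, let $\lambda(U)$ be the largest eigenvalue of $A(U)$ and
set $\lambda_0=\lambda(0)$.

\begin{theorem}\label{general}
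Assume that $\lambda_0$ is simple, with a unit eigenvector $\ell_0$ such that
\begin{equation}\label{GN}
\ell_0\cdot T(0)[\xi,\xi]>0\quad\mbox{and}\quad
T(0)[\xi,\xi]\cdot T(0)[\zeta,\zeta]>0\qquad\forall\,\xi,\zeta\ne0 .
\end{equation}
Then \eqref{sys} has a branch of small peakons $\Phi_c$ for $c$ near
$\lambda_0$. If $\|U_0\|_{H^1}$ is small enough, there is a global admissible
solution with initial data $U_0$. Every such solution satisfies the conclusions of
Theorem~\ref{main} on the right: there are velocities
$c_1\ge c_2\ge\dots>\lambda_0$ and curves $x_j$ as above, and \eqref{res} holds
on $\{x>\sigma t\}$, with the sum over $c_j\ge\sigma$, for every
$\sigma>\lambda_0$.
\end{theorem}

Condition \eqref{GN} is open. It holds for $h=u\eta+u^3/4+u\eta^2/4$, which
gives the hyperbolic part of the symmetric Boussinesq systems for water waves
of \cite{BCL}. Indeed, the vectors
$T[\xi,\xi]=(\frac32\xi_1^2+\frac12\xi_2^2,\xi_1\xi_2)$ make an angle at most
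$\pi/6$ with $(1,0)$, and $\ell_0=(1,1)/\sqrt2$. In this example \eqref{GN} also
holds for $-h$, so that the waves going to the left are covered too.

Our last result shows that peakons do appear, and that no perturbation placed
behind a peakon can destroy it. Note that $\Phi_1=0$.

\begin{cor}\label{push}
Let $c\ge1$ and let $U_0\in H^1(\R;\R^2)$ satisfy $U_0=\Phi_c$ on $\R_+$ and
$U_0\ne\Phi_c$. Then in Theorem~\ref{main} the right train is not empty and
$c_1>c$. In particular, every nonzero compactly supported initial datum emits at
least one peakon in each direction.
\end{cor}

Section~\ref{s2} introduces admissible solutions and the structural hypothesis
under which both theorems are proved. In Section~\ref{s3} we establish a
rigidity result. When no radiation lies ahead of a solution, its front is an
exact exponential, and what lies behind acts on it only through a forcing term
of fixed sign in an ordinary differential equation. In Section~\ref{s4} we
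extract the peakons one after the other. The main point there is an exact
monotonicity formula for $F-\kappa E$, which prevents a peakon from slowly
radiating away, whatever follows it. Corollary~\ref{push} is proved in
Section~\ref{s5}. The appendix contains the algebraic identities and the
construction of solutions.

The scheme that combines rigidity with monotonicity is due to Martel and Merle
\cite{MM}. The quantities $U\pm U_x$ come from \cite{CS} and were localized in
\cite{EM}. The idea of following the edge of the exponential front is taken from
\cite{M1}, where it relies on the transport of a nonnegative momentum.

Several questions are left open. We do not describe the region $|x|\le t+o(t)$,
which contains the linear waves and the slow peakons of \eqref{model}. We do not
prove that the $c_j$ are distinct, that admissible solutions are unique, or that
$D$ vanishes at finite times. Finally, the Green-Naghdi equations are not of the
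form \eqref{sys}.

\section{Existence result}\label{s2}
Throughout the paper $B\subset\R^d$ is a closed ball centered at $0$, and $\C$
is the closed convex cone generated by the vectors $T(U)[\xi,\xi]$, $U\in B$,
$\xi\in\R^d$. We set $X(U)=(A(U)-\lambda(U))U$. We assume that the following
hypothesis (H) holds for some $\theta_0>0$.

\begin{itemize}
\item[(H1)] $a\cdot a'\ge0$ for $a,a'\in\C$. Moreover, either
$T(U)[\xi,\xi]\neq0$ for all $U\in B$ and $\xi\ne0$, or the system is
\eqref{model}.
\item[(H2)] The zeros of $X$ in $B$ lie on a $C^1$ curve $c\mapsto\Gamma(c)$,
defined on an interval around $\lambda_0$, with $X(\Gamma(c))=0$,
$\lambda(\Gamma(c))=c$ and $\Gamma(\lambda_0)=0$. For $c>\lambda_0$,
$0<\theta<1$ and $a\in\C$,
$$
\frac d{dc}|\Gamma(c)|>0,\qquad\lambda(\theta\Gamma(c))<c,\qquad
a\cdot\Gamma(c)\ge\theta_0|a|\,|\Gamma(c)| .
$$
\item[(H3)] There is a Lipschitz function $w$ on $B$, strictly increasing along
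$\Gamma$, with the following property. If $V$ is a Lipschitz curve in $B$ with
$\dot V=X(V)+a$ and $a(t)\in\C$, then almost everywhere
$$
\frac d{dt}w(V)\ge\theta_0\bigl(|a|+|X(V)|\bigr).
$$
\end{itemize}

The next lemma is proved in the appendix.

\begin{lem}\label{H}
For \eqref{model}, {\rm(H)} holds on every ball. Under the assumptions of
Theorem~\ref{general}, it holds on a small ball.
\end{lem}

From now on the radius of $B$ is at least $(E(U_0)/2)^{1/2}$. Since
$2\|U\|_{L^\infty}^2\le E(U)$, all our solutions take their values in $B$.

Let $U\in H^1(\R;\R^d)$ and let $D$ be a finite measure with values in the
nonnegative symmetric matrices. We define
$$
U_\pm=U\pm U_x,\qquad N_\pm=U_\pm\otimes U_\pm\,dx+D,
$$
$$
e_\pm=\tr N_\pm,\qquad f_\pm=\tr(A(U)N_\pm),\qquad g_\pm=\tr(A(U)^2N_\pm),
$$
and, with the convention $T:(\xi\otimes\xi)=T[\xi,\xi]$,
$$
\alpha_-(x)=\frac12\int_{y\le x}e^{y-x}\,T(U):N_-(dy),\qquad
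\alpha_+(x)=\frac12\int_{y>x}e^{x-y}\,T(U):N_+(dy).
$$
Both functions take their values in $\C$. We write $\alpha_\pm^0$ for the same
expressions with $D=0$. If $H$ is defined by $\nabla H(U)=A(U)U$ and $H(0)=0$,
then
\begin{equation}\label{pm}
e_+-e_-=2\partial_x|U|^2,\qquad f_+-f_-=4\partial_xH(U).
\end{equation}
In particular $\int e_\pm=E(U)$ and $\int f_\pm=F(U)$ when $D=0$. Set
$$
J=A(U)U+\tfrac12(\alpha_-+\alpha_+).
$$
Since $T:N_+-T:N_-=4T[U,U_x]$, we have
\begin{equation}\label{J}
J_x=A(U)U_x-\tfrac12(\alpha_--\alpha_+),\qquad J-J_x=A(U)U_-+\alpha_- .
\end{equation}
Applying $1+\partial_x$ to the second identity shows that $J=\nabla h(U)+P$ when
$D=0$. Thus \eqref{sys} reads $U_t+J_x=0$.

For $U=\Phi_c:=\Gamma(c)e^{-|\cdot|}$ and $D=0$ we have $U_\pm=0$ on $\R_\pm$ and
\begin{equation}\label{alphapeak}
\alpha_\mp=2\bigl(c-A(\Phi_c)\bigr)\Phi_c\,{\bf1}_{\R_\pm}.
\end{equation}
Indeed, after multiplication by $e^{|x|}$, both sides vanish at $0$ and have the
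same derivative. Hence $J=c\Phi_c$, so that $\Phi_c(x-ct)$ is a solution.
Moreover $E(\Phi_c)=2|\Gamma(c)|^2$ and $F(\Phi_c)=4H(\Gamma(c))$, whence
\begin{equation}\label{dF}
\frac d{dc}F(\Phi_c)=c\,\frac d{dc}E(\Phi_c).
\end{equation}

\begin{defi}\label{adm}
An admissible solution is a function $U\in C(\R_+;L^2)\cap L^\infty(\R_+;H^1)$
with $U(0)=U_0$, together with a weakly measurable family $D(t)$ as above, such
that $\int e_+(t)\le E(U_0)$ for a.e.\ $t$ and, in the sense of distributions,
\begin{gather}
U_t+J_x=0,\label{eq}\\
\partial_te_\pm+\partial_x\bigl(f_\pm+2U\cdot\alpha_\pm\bigr)=-\mu,\label{elaw}\\
\partial_tf_\pm+\partial_x\bigl(g_\pm+2A(U)U\cdot\alpha_\pm+Q\bigr)=\nu.\label{flaw}
\end{gather}
Here $\mu\ge0$ and $\nu$ are finite measures on $]0,\infty[\times\R$, and
$Q\in L^\infty(\R_+;L^1\cap L^\infty)$ satisfies
\begin{equation}\label{Q}
Q\ge\max(\alpha_-\cdot\alpha_+^0,\ \alpha_-^0\cdot\alpha_+).
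\end{equation}
An entire solution satisfies the same bounds and \eqref{eq}--\eqref{flaw} for
$t\in\R$, with $\mu=\nu=0$. It is not required to satisfy \eqref{Q}.
\end{defi}

For smooth solutions these relations hold with $D=0$, $\mu=\nu=0$ and
$Q=\alpha_-\cdot\alpha_+$ (see the appendix). By \eqref{J} we have
$U_t\in L^\infty(L^2)$, so $U$ is continuous in time with values in $C_0(\R)$.
Multiplying \eqref{eq} by $4U$ and by $4A(U)U$ and using \eqref{pm}, one sees
that the two signs in \eqref{elaw}, and in \eqref{flaw}, are equivalent.

The measures $e_\pm(t)$ and $f_\pm(t)$ have weakly right-continuous
representatives. At an exceptional time $t$ we redefine
$U_x\otimes U_x+D$ as a weak limit of its values at regular times $t_m\downarrow t$.
Then $D(t)\ge0$, and the formulas above give these representatives at every time.
The energy bound forces $D(0)=0$. All densities and fluxes in
\eqref{elaw}--\eqref{flaw} have bounded mass. We may therefore test these laws,
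between any two times, against $\varphi(x-y(t))$ with $\varphi\in C^1_b(\R)$ and
$y$ Lipschitz.

\begin{theorem}\label{exist}
Under {\rm(H)} there is an admissible solution with initial data $U_0$.
\end{theorem}

The proof is in the appendix. We shall also need limits of translates.

\begin{lem}\label{compact}
Let $U$ be admissible and $t_n\to+\infty$, or let $U$ be entire and
$t_n\in\R$. Let $y_n\in\R$. Along a subsequence, $U(t_n+\cdot,y_n+\cdot)$
converges locally uniformly to an entire solution $W$. The translates of
$e_\pm(t)$ and $f_\pm(t)$ converge weakly to the measures $e^W_\pm(t)$ and
$f_\pm^W(t)$ of $W$, locally uniformly in $t$.
\end{lem}
\pf The functions converge by Ascoli's theorem. We take weak limits in space-time
of $Q$ and of $U_x\otimes U_x+D$, and write the latter as $W_x\otimes W_x+D^W$,
with $D^W\ge0$. Equations \eqref{eq}--\eqref{flaw} are linear in $Q$ and $N_\pm$.
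Their coefficients converge locally uniformly and their kernels decay, so they
pass to the limit. The translates of $\mu$ and $\nu$ tend to zero in total
variation on bounded time intervals. Hence \eqref{elaw}--\eqref{flaw} make
$e_\pm$ and $f_\pm$ asymptotically equicontinuous in time for the weak topology.
This gives the last assertion. \fin

We call $W$ a {\it limit along} $(t_n,y_n)$.

\section{Rigidity of a single front}\label{s3}
The condition $e_+=0$ on $]y,\infty[$ means that $D=0$ there and that
$U(x)=U(y)e^{y-x}$. We first show that this condition propagates along the
fastest characteristics.

\begin{lem}\label{front}
Let $U$ be admissible or entire, with $e_+(t_0)=0$ on $]y_0,\infty[$. There is
$\gamma\in C^1([t_0,\infty[)$ with $\gamma(t_0)=y_0$ and
\begin{equation}\label{char}
\dot\gamma(t)=\lambda(U(t,\gamma(t))),\qquad e_+(t)=0\ \mbox{ on }\,]\gamma(t),\infty[ .
\end{equation}
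Along any curve satisfying \eqref{char}, the function $V(t)=U(t,\gamma(t))$ is
Lipschitz and
\begin{equation}\label{ode}
\dot V=X(V)+a,\qquad a(t)=\tfrac12\alpha_-(t,\gamma(t))\in\C .
\end{equation}
\end{lem}
\pf For $\ep>0$ let $\gamma_\ep$ be a solution of
$\dot\gamma_\ep=\lambda(U(t,\gamma_\ep))+\ep$ with $\gamma_\ep(t_0)=y_0$. Fix a
bounded time interval. By uniform continuity there is $\varrho_0>0$ such that
$\lambda(U(t,x))\le\dot\gamma_\ep(t)$ for $0\le x-\gamma_\ep(t)\le\varrho_0$.
Let $\varrho\le\varrho_0$, and let $\varphi=\varphi(x-\gamma_\ep(t))$ be a smooth
cutoff that increases from $0$ to $1$ on $[0,\varrho]$. We have
$f_+\le\lambda(U)e_+$ and $|\alpha_+(x)|\le Ce_+(]x,\infty[)$. Hence
\eqref{elaw} gives
$$
\frac d{dt}\int\varphi\,e_+\le
\int\varphi'(f_+-\dot\gamma_\ep e_+)+2\int\varphi'\,U\cdot\alpha_+
\le C\int\varphi'\,e_+(]x,\infty[)\,dx=C\int\varphi\,e_+ .
$$
By Gronwall's lemma $\int\varphi e_+=0$. Letting $\varrho\to0$, and then
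$\ep\to0$ along a subsequence, we obtain \eqref{char}.

For $x\ge\gamma(t)$ we have $U=b(t)e^{-x}$ and $\alpha_+=0$. By \eqref{J} and
\eqref{eq}, $b$ is locally Lipschitz and
$\dot b\,e^{-x}=A(U)U+\frac12\alpha_-(t,x)$ for $x>\gamma(t)$. Let
$x\downarrow\gamma(t)$. Since $V=be^{-\gamma}$, this gives \eqref{ode}. \fin

\begin{lem}\label{noforce}
Assume \eqref{char}. If $a=0$ a.e.\ on a time interval, then
$U=V(t)e^{-|x-\gamma(t)|}$ on this interval. If $U$ is entire and
$V\equiv\Gamma(c)$ on $\R$ with $c>\lambda_0$, then $U=\Phi_c(x-\gamma(0)-ct)$
and $D=0$.
\end{lem}
\pf The measure $T(U):N_-$ takes its values in $\C$. By the last inequality in
(H2), $a(t)=0$ forces it to vanish on $]-\infty,\gamma(t)]$. In the first case
of (H1) this gives $N_-=0$ there. Both assertions follow, since
$V\equiv\Gamma(c)$ implies $a=0$ by \eqref{ode}.

For \eqref{model} we obtain $u-u_x=0$ and $\alpha_-=0$ for $x<\gamma(t)$, and
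$D_{11}=D_{12}=0$. By \eqref{J} and \eqref{eq},
$$
\partial_tU_-+\partial_x\bigl(A(U)U_-+\alpha_-\bigr)=0 .
$$
For $x<\gamma(t)$ the first component of this equation is
$\partial_x(v-v_x)=0$. As $v\in H^1$, it follows that $v-v_x=0$ there. This is
the first assertion. In the situation of the second one, $U$ is therefore a
peakon. By \eqref{alphapeak} the peakon without defect satisfies
$f_-+2U\cdot\alpha_-=ce_-$, so \eqref{elaw} reduces to $\partial_tD_{22}=0$.
Now $D_{22}$ vanishes to the right of $\gamma(t)$, which tends to $-\infty$ as
$t\to-\infty$. Hence $D=0$. \fin

For an entire solution $W$ we measure the distance to a peakon by
\begin{equation}\label{dW}
d^W_L(t,y,c)=\|W(t)-\Phi_c(\cdot-y)\|^2_{H^1(x>y-L)}+\int_{x>y-L}\tr D^W(t).
\end{equation}

\begin{theorem}\label{rigid}
Let $s>\lambda_0$ and let $W$ be an entire solution with $W(0)\ne0$. Assume that
\begin{equation}\label{past}
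e_+^W(t)=0\ \mbox{ on }\,]st,\infty[\quad\mbox{and}\quad\lambda(W(t,st))<s,
\qquad\forall t\le0 .
\end{equation}
Then there are a curve $\gamma$ satisfying \eqref{char} on $\R$ and velocities
$s\le c_-\le c_+$ such that, for every $L$,
\begin{equation}\label{ends}
\lim_{t\to\pm\infty}\ \sup_{|\tau|\le L}d_L^W\bigl(t+\tau,\gamma(t)+c_\pm\tau,c_\pm\bigr)=0 .
\end{equation}
If $c_-=c_+$, then $W=\Phi_{c_+}(x-\gamma(0)-c_+t)$ and $D^W=0$.
\end{theorem}
\pf Let $\gamma_n$ be a curve given by Lemma~\ref{front} that starts from
$(-n,-sn)$. By \eqref{past}, $\gamma_n(t)\le st$ on $[-n,0]$. The numbers
$\gamma_n(0)$ are bounded below, because $e_+^W(0)\neq0$. A subsequence
therefore converges to a curve $\gamma$ that satisfies \eqref{char} on $\R$, with
$\gamma(t)\le st$ for $t\le0$.

By \eqref{ode} and (H3), $w(V)$ is nondecreasing and $|a|+|X(V)|\in L^1(\R)$.
Thus $V$ has limits at $\pm\infty$, and they are zeros of $X$. We write them
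$\Gamma(c_\pm)$. Then $c_-\le c_+$, since $w$ increases along $\Gamma$. As
$\dot\gamma\to c_-$ at $-\infty$ and $\gamma(t)\le st$, we have $c_-\ge s$. If
$c_-=c_+$, then $w(V)$ is constant. Hence so is $V$, and Lemma~\ref{noforce}
applies.

Finally, let $t_n\to\pm\infty$. Any limit along $(t_n,\gamma(t_n))$ satisfies
\eqref{char} with the curve $c_\pm t$, on which it equals $\Gamma(c_\pm)$. By
Lemma~\ref{noforce} it is a peakon without defect. The convergence of
$e_++e_-$ then gives strong local convergence in $H^1$, and local convergence of
the defect to zero. To the right of $\gamma$ the solution is an exact
exponential, and \eqref{ends} follows. \fin

\section{Resolution into trains of peakons}\label{s4}
Let $U$ be an admissible solution. We argue by induction on the following
property.

\medskip\noindent
$({\rm P}_k)$ {\it There are velocities $c_1\ge\dots\ge c_k>\lambda_0$ and
Lipschitz functions $x_j$, with $\dot x_j\to c_j$ and $x_j-x_{j+1}\to+\infty$,
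such that $R_k=U-\sum_{j\le k}\Phi_{c_j}(\cdot-x_j)$ satisfies, for every $L$,}
$$
\|R_k(t)\|^2_{H^1(x>x_k(t)-L)}+\int_{x>x_k(t)-L}\tr D(t)\longrightarrow0
\qquad(t\to+\infty).
$$
Property $({\rm P}_0)$ is empty, with the conventions $R_0=U$ and
$x_0=c_0=+\infty$. Until Subsection~\ref{end} we fix $k\ge0$ and assume
$({\rm P}_k)$. We write $R=R_k$, $E_k=\sum_{j\le k}E(\Phi_{c_j})$ and
$F_k=\sum_{j\le k}F(\Phi_{c_j})$. We define $d_L(t,y,c)$ as in \eqref{dW}, with
$(R,D)$ in place of $(W,D^W)$.

The candidates for the next velocity form the set $\Sp_k$ of all $c>\lambda_0$
such that
\begin{equation}\label{S}
\liminf_{t\to+\infty}\ \inf_{y\in\R}\ \sup_{|\tau|\le L}d_L(t+\tau,y+c\tau,c)=0
\qquad\forall L>0 .
\end{equation}
This set is bounded and is closed in $]\lambda_0,\infty[$. If it is not empty, it
thus has a maximum.

\subsection{Limits behind the first $k$ peakons}
We use the $C^1$ weight $\Psi(x)=(1-e^{-x/2})^2\,{\bf1}_{\R_+}(x)$. Since
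$e^{x/2}\Psi'(x)$ is nondecreasing, we have
$\int_{x<y}e^{x-y}\Psi'(x)\,dx\le2\Psi'(y)$. Hence
\begin{equation}\label{absorb}
\int\Psi'(x-y)|\alpha_+|\le K\int\Psi'(x-y)\,e_+,\qquad K=\sup_B\|T\| .
\end{equation}
Set $m=|R+R_x|^2dx+\tr D$. By $({\rm P}_k)$, $R$ tends to zero around the $k$
peakons, which are exponentially localized. Therefore
\begin{equation}\label{split}
\int\Psi(x-y)\,e_+(t)=E_k+\int\Psi(x-y)\,m(t)+o(1)
\end{equation}
as $t\to+\infty$ and $x_k(t)-y\to+\infty$. From the formula
$R(x)=e^{y-x}R(y)+\int_y^xe^{z-x}(R+R_x)\,dz$ we also get
\begin{equation}\label{tail}
\|R\|^2_{H^1(x>y+M)}+\int_{x>y+M}\tr D\le Ce^{-2M}+C\int\Psi(x-y)\,m,\qquad M\ge1 .
\end{equation}
We call a sequence $(t_n,y_n)$ {\it clean} if
$$
t_n\to+\infty,\qquad x_k(t_n)-y_n\to+\infty,\qquad\int\Psi(x-y_n)\,m(t_n)\to0 .
$$
Along such a sequence nothing escapes to the right except the $k$ peakons.

\begin{lem}\label{tight}
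Let $W$ be a limit along a clean sequence $(t_n,y_n)$. Let $\varphi$ be
continuous, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Then, locally
uniformly in $(t,y)$ and for every $L$:
\begin{itemize}
\item[\rm(a)] $R(t_n+t,y_n+\cdot)\to W(t)$ uniformly on $[-L,\infty[$;
\item[\rm(b)] $\int\varphi(x-y_n-y)\,e_\pm(t_n+t)\to E_k+\int\varphi(x-y)\,e_\pm^W(t)$,
and the same holds for $f_\pm$ with $F_k$;
\item[\rm(c)] $d_L(t_n+t,y_n+y,c)\le d^W_{L+1}(t,y,c)+o(1)$.
\end{itemize}
\end{lem}
\pf By \eqref{elaw} and \eqref{absorb}, the oscillation of
$\int\Psi(x-y_n-M)\,e_+(t_n+t)$ on $|t|\le L$ is at most
$$
C\int_{-L}^L\int\Psi'(x-y_n-M)\,e_+(t_n+t)\,dt+o(1).
$$
As $n\to\infty$ this tends to $C\int_{-L}^L\int\Psi'(x-M)\,e_+^W(t)\,dt$, which
tends to zero as $M\to\infty$. By \eqref{split} and \eqref{tail}, the $H^1$ norm
of $R(t_n+t)$ and the mass of $D(t_n+t)$ on $\{x>y_n+2M\}$ are therefore
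uniformly small for $M$ large and then $n$ large. Together with
Lemma~\ref{compact} and $({\rm P}_k)$, this gives (a) and (b). For (c), bound
${\bf1}_{]-L,\infty[}$ by a function $\varphi\le{\bf1}_{]-L-1,\infty[}$ and expand
the square. The quadratic terms converge by (b), and the cross terms by weak
convergence. \fin

\subsection{Monotonicity property}
For $s>\lambda_0$ we fix $\delta(s)>0$ such that
\begin{equation}\label{delta}
\max_{|U|\le2\delta(s)}\lambda(U)+4K\delta(s)<s .
\end{equation}

\begin{lem}\label{mono}
Let $\lambda_0<s<c_k$ and $\tau_n\le t_n$, with $\tau_n\to+\infty$ and
$t_n-\tau_n\to+\infty$. Let $x_k(t_n)-y_n\to+\infty$ and set
$Y_n(t)=y_n+s(t-t_n)$. Assume that
\begin{gather}
|R(t,x)|\le\delta(s)\quad\mbox{for }\tau_n\le t\le t_n,\ x\ge Y_n(t),\label{quiet}\\
\limsup_{n\to\infty}\int_{x>Y_n(\tau_n)}e_+(\tau_n)\le E_k .\label{start}
\end{gather}
Then $(t_n,y_n)$ is clean, and every limit $W$ along it satisfies \eqref{past}.
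If $W(0)\neq0$, the velocity $c_+$ given by Theorem~\ref{rigid} belongs to
$\Sp_k$.
\end{lem}
\pf Set $I_n(t)=\int\Psi(x-Y_n(t))\,e_+(t)$. By \eqref{elaw},
$$
\dot I_n\le\int\Psi'(x-Y_n)\,(\lambda(U)-s)\,e_++2\int\Psi'(x-Y_n)\,|U|\,|\alpha_+| .
$$
There is a constant $M_0$ such that $|U|\le2\delta(s)$ for
$Y_n\le x\le x_k-M_0$. For $x>x_k-M_0$ we have
$\Psi'(x-Y_n)\le Ce^{-(x_k-Y_n)/2}$. Hence \eqref{absorb} and \eqref{delta} give
\begin{equation}\label{In}
\dot I_n(t)\le Ce^{-(x_k(t)-Y_n(t))/2},\qquad\tau_n\le t\le t_n .
\end{equation}
Fix $t\le0$. We claim that $\limsup I_n(t_n+t)\le E_k$. For $k=0$ the right-hand
side of \eqref{In} is zero, and the claim follows from \eqref{start}.

Let $k\ge1$ and fix $M$ large. For large $n$, the function $x_k-Y_n$ increases on
$[\tau_n,t_n]$ at a rate at least $(c_k-s)/2$. Let $\tau_n'\le t_n+t$ be the first
time after $\tau_n$ at which $x_k-Y_n\ge M$. Then $I_n(\tau_n')\le E_k+o(1)$. This
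follows from \eqref{start} if $\tau_n'=\tau_n$. Otherwise
$Y_n(\tau_n')=x_k(\tau'_n)-M$, and it follows from $({\rm P}_k)$. Integrating
\eqref{In} we get $I_n(t_n+t)\le E_k+Ce^{-M/2}+o(1)$, which proves the claim.

By \eqref{split}, $\int\Psi(x-y_n-st)\,m(t_n+t)\to0$ for every $t\le0$. Thus the
sequence is clean and $e_+^W(t)=0$ on $]st,\infty[$. The second part of
\eqref{past} follows from \eqref{quiet} and \eqref{delta}. Finally,
\eqref{ends} and Lemma~\ref{tight}(c) give \eqref{S} for $c=c_+$. \fin

\subsection{Emergence of a new peakon}
\begin{lem}\label{emerge}
Let $\lambda_0<\sigma\le c_k$. If $\sup_{x\ge\sigma t}|R(t,x)|$ does not tend to
zero as $t\to+\infty$, then $\Sp_k\neq\emptyset$ and $\max\Sp_k\ge\sigma$.
\end{lem}
\pf Let $\lambda_0<s<\sigma$. Choose $0<\delta\le\delta(s)$ smaller than the
upper limit of the supremum. Let $(t_n,y_n)$ maximize $x-st$ on the compact set
$$
\{(t,x):\ 0\le t\le n,\ |R(t,x)|\ge\delta\}.
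$$
Since $s<\sigma$, we have $y_n-st_n\to+\infty$, and hence $t_n\to+\infty$. By
$({\rm P}_k)$, $x_k(t_n)-y_n\to+\infty$. Maximality gives \eqref{quiet} on the
whole of $[0,t_n]$. For each fixed $\tau$ we have $Y_n(\tau)\to+\infty$, so
\eqref{start} holds if $\tau_n$ tends to infinity slowly enough. Every limit along
$(t_n,y_n)$ satisfies $|W(0,0)|\ge\delta$. By Lemma~\ref{mono}, $\Sp_k$ contains a
velocity $c_+\ge s$. It remains to let $s\to\sigma$. \fin

\subsection{Persistence of the fastest peakon}
So far the new peakon is only seen along a sequence of times. It could be
accelerated by what follows it, or it could slowly lose its energy. We exclude
the first possibility by choosing the largest velocity, and the second one by
inequality \eqref{Lambda} below.

\begin{lem}\label{persist}
If $\Sp_k\ne\emptyset$, then $({\rm P}_{k+1})$ holds with $c_{k+1}=\max\Sp_k$.
\end{lem}
\pf Write $c=\max\Sp_k$, $\Gamma=\Gamma(c)$ and $\Phi=\Phi_c$. By (H2) we can
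choose $\kappa\in\,]\lambda_0,c[$ such that
\begin{equation}\label{kappa}
\lambda(\Phi(x))<\kappa\qquad\mbox{for }-2\le x\le-1 .
\end{equation}
Fix $s\in\,]\lambda_0,\min(\kappa,c_k)[$, and $L_0\ge1$ such that
$|\Gamma|e^{-L_0}\le\delta(s)/2$. Set $\omega_L(t)=\inf_yd_L(t,y,c)$. We say
that a time $t$ is {\it good} if $t\ge T_0$ and $\omega_L(t)\le\eta$. We write
$o_*(1)$ for a quantity that can be made arbitrarily small, uniformly over good
times, by taking $\eta$ small and $L$, $T_0$ large. These three parameters are
fixed so that the finitely many smallness conditions below hold.

\medskip\noindent{\it Step 1. Modulation.}
Let $t$ be good and let $d_L(t,y,c)\le2\eta$. This determines $y$ up to $o_*(1)$.
By $({\rm P}_k)$, $x_k(t)-y$ tends to $+\infty$ with $t$, uniformly. On $[y-3,y+3]$
the functions $U$, $\alpha_\pm$ and $\alpha_\pm^0$ therefore differ by $o_*(1)$
from those of $\Phi(\cdot-y)$. Here the part of the solution in $\{x\le y-L\}$
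contributes $O(e^{-L})$ to $\alpha_-$.

Let $\theta\in C_c^\infty(]-1,1[)$ be odd, nonzero, and nonnegative on $\R_+$.
Then $\int\Gamma\cdot\Phi\,\theta=0$ and $\int\Gamma\cdot\Phi\,\theta'>0$. Hence
the equation
$$
\int\Gamma\cdot U(t,x)\,\theta(x-z)\,dx=0
$$
has a unique solution $z(t)$ in a fixed small neighborhood of $y$, and
$z(t)=y+o_*(1)$. On an interval of good times, the continuity of $R$ with values
in $C_0(\R)$ shows that $z$ is locally given by the implicit function theorem.
So $z$ is Lipschitz. Since $J=c\Phi$ for the peakon, \eqref{eq} gives
\begin{equation}\label{zdot}
\dot z=\frac{\int\Gamma\cdot J\,\theta'(x-z)}{\int\Gamma\cdot U\,\theta'(x-z)}
=c+o_*(1)\ge\kappa .
\end{equation}
Moreover,
\begin{equation}\label{close}
R(t,x)=\Phi(x-z(t))+o_*(1)\ \mbox{ for }x\ge z(t)-2,
\end{equation}
and in particular $|R(t,x)|\le\delta(s)$ for $x\ge z(t)+L_0$.

\medskip\noindent{\it Step 2. A monotone functional.}
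Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $]-\infty,-2]$ and
$\chi=1$ on $[-1,\infty[$. Set
$$
\Lambda(t)=\int\chi(x-z(t))\,(f_--\kappa e_-)(t).
$$
By \eqref{elaw} and \eqref{flaw}, the derivative of $\Lambda$ is, apart from the
contribution of $\nu+\kappa\mu$,
$$
\int\chi'(x-z)\Bigl[\tr\bigl((A(U)-\kappa)(A(U)-\dot z)N_-\bigr)
+Q+2(A(U)-\kappa)U\cdot\alpha_-\Bigr].
$$
On the support of $\chi'(\cdot-z)$ we have $\lambda(U)\le\kappa\le\dot z$, by
\eqref{kappa} and \eqref{zdot}. So the trace is nonnegative. By \eqref{Q} and
\eqref{alphapeak}, the remaining terms are bounded below by
$$
\alpha_-\cdot\bigl(\alpha_+^0+2(A(U)-\kappa)U\bigr)
=\alpha_-\cdot\bigl(2(c-\kappa)\Phi(x-z)+o_*(1)\bigr).
$$
This is nonnegative by (H2), because $\alpha_-\in\C$. Note that the waves behind
the peakon enter only through $\alpha_-$ and produce no error term. On an
interval of good times we thus have
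\begin{equation}\label{Lambda}
\Lambda(t')\ge\Lambda(t)-(|\nu|+|\kappa|\mu)([t,\infty[\times\R),\qquad t\le t' .
\end{equation}

\medskip\noindent{\it Step 3. The main claim.}
Since $c\in\Sp_k$, there are $\tau_n\to+\infty$ and $\xi_n\in\R$ with
\begin{equation}\label{seq}
\sup_{|\tau|\le M}d_M(\tau_n+\tau,\xi_n+c\tau,c)\to0\qquad\forall M .
\end{equation}
Let $t_n\ge\tau_n$ be such that all times in $[\tau_n,t_n[$ are good. We claim that
\begin{equation}\label{claim}
\sup_{|\tau|\le1}\omega_M(t_n+\tau)\to0\qquad\forall M .
\end{equation}
It suffices to prove this along a subsequence. If $t_n-\tau_n$ is bounded, it
follows from \eqref{seq}. So assume $t_n-\tau_n\to+\infty$. Extend $z$ to $t_n$ by
continuity and set $y_n=z(t_n)+L_0$. By \eqref{zdot}, $Y_n(t)\ge z(t)+L_0$ on
$[\tau_n,t_n]$. Thus \eqref{quiet} holds, and \eqref{start} follows from
\eqref{seq}. Let $W$ be a limit along $(t_n,y_n)$. By \eqref{close} we have
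$W(0)\ne0$. Lemma~\ref{mono} and Theorem~\ref{rigid} provide $\gamma$ and $c_\pm$
with $c_+\in\Sp_k$, so that
\begin{equation}\label{upper}
s\le c_-\le c_+\le c .
\end{equation}

We now prove that $c_-\ge c$. We may assume that $z(t_n+t)-y_n\to\zeta(t)$ for
$t\le0$. Set $G(c')=F(\Phi_{c'})-\kappa E(\Phi_{c'})$. For a peakon, $e_-$ and $f_-$
are supported to the right of the crest. Hence \eqref{seq} and $({\rm P}_k)$ give
$\Lambda(\tau_n)\to F_k-\kappa E_k+G(c)$. From \eqref{Lambda} and
Lemma~\ref{tight}(b) we deduce
\begin{equation}\label{lower}
\int\chi(x-\zeta(t))\,(f^W_--\kappa e^W_-)(t)\ge G(c),\qquad t<0 .
\end{equation}
By \eqref{close}, $W(t,x)=\Phi(x-\zeta(t))+o_*(1)$ for $x\ge\zeta(t)-2$.

The difference $\gamma-\zeta$ stays bounded as $t\to-\infty$. It is bounded below
because $|W(t,\zeta(t))|\ge|\Gamma|/2$, while $W$ decays exponentially to the
right of $\gamma$. It is bounded above because $\lambda(W(t,\gamma(t)))\to c_-\ge s$,
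while $|W|\le\delta(s)$ to the right of $\zeta+L_0$.

Let $\gamma-\zeta\to b$ along a sequence of times tending to $-\infty$. By
\eqref{ends}, $\Phi_{c_-}(x-b)=\Phi(x)+o_*(1)$ for $x\ge-2$. This forces
$b=o_*(1)$ and $\Gamma(c_-)=\Gamma+o_*(1)$. In particular $|b|<1$ and
$c_->\kappa$. Passing to the limit in \eqref{lower} we obtain $G(c_-)\ge G(c)$. By
\eqref{dF} and (H2),
$$
G'(c')=(c'-\kappa)\,\frac d{dc'}E(\Phi_{c'})>0\qquad\mbox{for }c'>\kappa ,
$$
so that $c_-\ge c$. With \eqref{upper} this gives $c_-=c_+=c$. By
Theorem~\ref{rigid}, $W$ is a peakon of velocity $c$ without defect. Now
\eqref{claim} follows from Lemma~\ref{tight}(c).

\medskip\noindent{\it Step 4. Conclusion.}
Suppose that there are arbitrarily large times that are not good. Let $t_n$ be the
infimum of those in $[\tau_n,\infty[$. By \eqref{claim}, all times in
$[t_n,t_n+1]$ are good for large $n$, which is absurd. So all large times are good.

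Any sequence of times tending to infinity can now be used in \eqref{claim},
after repeating terms of $(\tau_n)$ if necessary. Hence $\omega_M(t)\to0$ for
every $M$. Step 1 then gives $d_M(t,z(t),c)\to0$, $\dot z\to c$ and
$x_k-z\to+\infty$. The last two facts imply $c\le c_k$. Thus $({\rm P}_{k+1})$
holds with $x_{k+1}=z$, extended to $\R_+$ as a Lipschitz function. \fin

\subsection{End of the proof of Theorems~\ref{main} and \ref{general}}\label{end}
By Lemma~\ref{H} we may assume (H), and existence is given by
Theorem~\ref{exist}. Starting from $({\rm P}_0)$, we apply Lemma~\ref{persist} as
long as $\Sp_k\ne\emptyset$. By \eqref{split}, $E_k\le E(U_0)$ for all $k$. If
the process does not stop, it follows from (H2) that $c_j\to\lambda_0$.

Let $\sigma>\lambda_0$ and let $k$ be the number of velocities $c_j\ge\sigma$.
Either $\Sp_k=\emptyset$ or $\max\Sp_k=c_{k+1}<\sigma$. In both cases
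Lemma~\ref{emerge} provides $s\in\,]\lambda_0,\sigma[$ such that
$$
\sup_{x\ge st}|R_k(t,x)|\to0 .
$$
Let $s<\sigma'<\sigma$, let $t_n\to+\infty$, and set $y_n=\sigma't_n$. Then
$Y_n(t)=st+(\sigma'-s)t_n$, so the assumptions of Lemma~\ref{mono} hold if
$\tau_n\to+\infty$ slowly enough. Thus $(t_n,y_n)$ is clean, and \eqref{tail} with
$M=(\sigma-\sigma')t_n$ gives
$$
\|R_k(t_n)\|^2_{H^1(x>\sigma t_n)}+\int_{x>\sigma t_n}\tr D(t_n)\to0 .
$$
This proves Theorem~\ref{general}, and the part of Theorem~\ref{main} that
concerns $x>0$.

System \eqref{model} is invariant under $(x,u,v)\mapsto(-x,-u,v)$. This map
exchanges the indices $\pm$ and changes the signs of $f_\pm$ and $\nu$, so it
preserves admissibility. It sends $\Phi_c$ to $\Phi_{-c}$, which gives the left
train. The two trains move away from each other, so their energies add up. The
proof of Theorem~\ref{main} is complete. \fin

\section{Proof of Corollary~\ref{push}}\label{s5}
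Since $D(0)=0$, we have $e_+(0)=0$ on $]0,\infty[$. Lemma~\ref{front} gives a
curve $\gamma$ with $\gamma(0)=0$ and $V(0)=\Gamma(c)$. By (H3), $V(t)$ converges
to some $\Gamma(c_\infty)$ with $c_\infty\ge c$. If $c_\infty=c$, then $w(V)$ is
constant and $a=0$. Lemma~\ref{noforce} then yields $U_0=\Phi_c$, which is
excluded. Therefore $c_\infty>c\ge1$, and
$$
\gamma(t)/t\to c_\infty,\qquad|U(t,\gamma(t))|\to|\Gamma(c_\infty)|>0 .
$$
By \eqref{res} with $1<\sigma<c_\infty$, the velocity $c_\infty$ is one of the
$c_j$. Hence $c_1\ge c_\infty>c$. For compactly supported data we apply this with
$c=1$, after a translation, to $U$ and to its reflection. \fin

\section{Appendix}
\noindent{\it Proof of Lemma~\ref{H}. }
Consider first \eqref{model}. Here $\C=\R_+(1,0)$, and $\lambda=\lambda(u)>0$ is
the increasing function defined by $\lambda-1/\lambda=u$. Set $q=u/\lambda-v$.
Then $X=(-q,\lambda q)$, whose zeros are the points
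$$
\Gamma(c)=(c-c^{-1},\,1-c^{-2}),\qquad c>0 .
$$
Both components increase with $c$, and (H1), (H2) follow. Let
$\dot V=X(V)+(a,0)$ with $a\ge0$. Put $w_0=v+\int_0^u\lambda$ and
$k=(u/\lambda)'=(1-\lambda^{-2})'>0$. Then
$$
\dot w_0=\lambda a,\qquad\dot q=-(k+\lambda)q+ka .
$$
Thus $w=w_0-\vartheta|q|$ satisfies
$\dot w\ge(\lambda-\vartheta k)a+\vartheta\lambda|q|$. This is (H3) if
$\vartheta>0$ is small enough in terms of $B$.

Assume now \eqref{GN}, and let $B$ have a small radius $r$. On $B$ the eigenvalue
$\lambda$ has a smooth unit eigenvector $\ell$ with $\ell(0)=\ell_0$, and it is
separated from the other eigenvalues by a gap $g>0$. By continuity, (H1) holds and
$\ell(U)\cdot a\ge\theta_1|a|$ for $U\in B$ and $a\in\C$, with some $\theta_1>0$.

Write $U=\rho\,\ell(U)+q$ with $q\perp\ell(U)$. Then $X=(A-\lambda)q$, so that
$$
\ell\cdot X=0,\qquad q\cdot X\le-g|q|^2,\qquad|X|\le C|q| .
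$$
The zeros of $X$ are the solutions of $U=\rho\,\ell(U)$. By the contraction
principle they form a smooth curve $U(\rho)$, $|\rho|\le r$, with
$|U(\rho)|=|\rho|$ and $U'(0)=\ell_0$. Since $\nabla\lambda=T[\ell,\ell]$,
\eqref{GN} shows that $\lambda$ has a positive derivative along this curve, and
along the ray through $U(\rho)$ when $\rho>0$. This gives (H2). If
$\dot V=X(V)+a$, then, using $(D\ell\,\dot V)\perp\ell$, we find for small $r$
\begin{align*}
\dot\rho&=\ell\cdot a+(D\ell\,\dot V)\cdot q\ \ge\ \theta_1|a|-Cr(|a|+|q|),\\
\frac d{dt}|q|&\le-g|q|+|a|+Cr(|a|+|q|)\ \le\ -\frac g2|q|+2|a| .
\end{align*}
Hence $w=\rho-\frac14\theta_1|q|$ satisfies (H3) if $r$ is small enough. \fin

\noindent{\it Proof of Theorem~\ref{exist}. }
We use vanishing viscosity as in \cite{XZ}, and keep the defect measure as in
\cite{DM}. Consider, with $D=0$ and with mollified initial data,
\begin{equation}\label{visc}
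U_t+A(U)U_x=\tfrac12(\alpha_--\alpha_+)+\ep U_{xx}.
\end{equation}
The nonlinear terms are Lipschitz from bounded sets of $H^1$ into $L^2$. Hence
\eqref{visc} has a smooth solution as long as the $H^1$ norm stays bounded.

Write $n=U_-$, $\alpha=\alpha_-$ and $\beta=\alpha_+$. From the definitions and
\eqref{J},
\begin{gather*}
\alpha_x=\tfrac12T[n,n]-\alpha,\qquad
(\beta+2AU)_x=\beta-\tfrac12T[n,n]+2AU_x,\\
n_t+(An+\alpha)_x=\ep n_{xx},\qquad
U_t=An-AU+\tfrac12(\alpha-\beta)+\ep U_{xx}.
\end{gather*}
The first line gives
\begin{align*}
\partial_x(2U\cdot\alpha)&=U\cdot T[n,n]-2n\cdot\alpha,\\
\partial_x\bigl(\alpha\cdot(\beta+2AU)\bigr)
&=\bigl(AU+\tfrac12(\beta-\alpha)\bigr)\cdot T[n,n]-2An\cdot\alpha .
\end{align*}
The second line and the symmetry of $T$ give
\begin{align*}
\partial_t|n|^2+\partial_x(n\cdot An)&=-U\cdot T[n,n]+2n\cdot\alpha+2\ep\,n\cdot n_{xx},\\
\partial_t(n\cdot An)+\partial_x|An|^2
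&=-\bigl(AU+\tfrac12(\beta-\alpha)\bigr)\cdot T[n,n]+2An\cdot\alpha\\
&\qquad+\ep\bigl(2An\cdot n_{xx}+U_{xx}\cdot T[n,n]\bigr).
\end{align*}
Adding these identities, we obtain \eqref{elaw} and \eqref{flaw} for the index
$-$. They hold with $Q^\ep=\alpha\cdot\beta$ and with the right-hand sides
$\ep\partial_x^2e_--\mu^\ep$ and $\ep\partial_x^2f_-+\nu^\ep$, where
$$
\mu^\ep=2\ep|n_x|^2,\qquad
\nu^\ep=-\ep\bigl(2n_x\cdot An_x+4U_x\cdot T[n,n_x]+D^4h[U_x,U_x,n,n]\bigr).
$$
It follows that the solution $U^\ep$ is global, takes its values in $B$, and
satisfies
$$
E(U^\ep(t))+2\ep\int_0^t\bigl(\|U^\ep_x\|_{L^2}^2+\|U^\ep_{xx}\|_{L^2}^2\bigr)\le E(U_0).
$$
Since $\|U_x\|_{L^4}^4\le C\|U\|_{L^\infty}^2\|U_{xx}\|_{L^2}^2$, both $\mu^\ep$
and $\nu^\ep$ are bounded in $L^1(\R_+\times\R)$.

The functions $U^\ep$ are equicontinuous in time with values in $L^2$. As in
Lemma~\ref{compact}, a subsequence converges locally uniformly to a function $U$,
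with $U_x^\ep\otimes U^\ep_x\rightharpoonup U_x\otimes U_x+D$,
$\alpha_\pm^\ep\rightharpoonup\alpha_\pm$ and $Q^\ep\rightharpoonup Q$. The limit
satisfies \eqref{eq}--\eqref{flaw} and the required bounds.

It remains to check \eqref{Q}. The vectors $\alpha_-^\ep$ and
$T(U^\ep)[U_+^\ep-U_+,U_+^\ep-U_+]$ lie in $\C$. By (H1) we therefore have
$Q^\ep\ge\alpha_-^\ep\cdot b^\ep$, where
$$
b^\ep(t,x)=\frac12\int_x^\infty e^{x-y}\,T(U^\ep)[2U_+^\ep-U_+,U_+]\,dy .
$$
For every $t$ we have $U_+^\ep(t)\rightharpoonup U_+(t)$ in $L^2$. So $b^\ep$ is
bounded and converges pointwise to $\alpha_+^0$. This yields
$Q\ge\alpha_-\cdot\alpha_+^0$. The other inequality is obtained in the same way.
\fin

\end{document}
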